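\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{addendum}[equation]{Addendum}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}

\title{Bundle switching for arbitrary stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every partially hyperbolic diffeomorphism is the dynamics on a center-unstable submanifold of a larger partially hyperbolic system. The larger system can be made robustly dynamically incoherent if the original stable bundle has one dominated line field, orientable or not, or is a plane field with a square root. For the time-one map of any Anosov flow, the realization can be made absolutely partially hyperbolic. We also show that in dimensions seven and higher, an invariant center-unstable foliation can have a compact leaf.
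\end{abstract}

\maketitle

\section{Introduction}

Much of the global theory of partially hyperbolic systems rests on foliations tangent to their invariant bundles. In dimension three, a good deal is known about how such foliations can fail to exist \cite{CRHRHU,HP}. Fewer constructions are available in higher dimensions, and this paper extends one of them to arbitrary initial data.

A diffeomorphism $f$ of a closed connected manifold is \emph{partially hyperbolic} if there is a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ of the tangent bundle such that, for some $k\ge1$,
\[
\|Df^kv^s\|<\min\{1,\|Df^kv^c\|\}
\quad\text{and}\quad
\max\{1,\|Df^kv^c\|\}<\|Df^kv^u\|
\]
for all unit vectors $v^s,v^c,v^u$ in the three bundles at a common point. It is \emph{dynamically coherent} if both $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations. Foliations here are continuous with $C^1$ leaves. We call $f$ \emph{robustly incoherent} if no diffeomorphism $C^1$ close to $f$ has a foliation, invariant or not, tangent to its bundle $E^{cu}$. A \emph{cu-submanifold} is a compact embedded submanifold tangent to $E^{cu}$.

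Rodriguez Hertz, Rodriguez Hertz, and Ures found a dynamically incoherent system on $\bbT^3$ with a cu-torus \cite{RHRHUa}. Hammerlindl developed their method, under the name \emph{bundle switching}, for a partially hyperbolic map $g:M\to M$ \cite[Theorems 1.1 and 1.3]{Ham23}. Assuming that $E^s_g$ is a dominated sum of $d$ line fields, each with an orientation preserved by $g$, he built a dynamically incoherent system on $M\times\bbT^d$ which restricts to $g$ on the cu-submanifold $M\times\{0\}$. Our first result realizes $g$ on a cu-submanifold with no assumption on $E^s_g$.

\begin{thm}\label{thm:any}
Let $g:M\to M$ be any partially hyperbolic diffeomorphism and let $d=\dim E^s_g$. There are an $S^d$-bundle $W\to M$, a section which we identify with $M$, and a partially hyperbolic diffeomorphism $f:W\to W$ such that
\begin{enumerate}
\item $M$ is a cu-submanifold,
\item $f|_M=g$, and
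\item $M$ is not a leaf of any foliation tangent to $E^{cu}_f$.
\end{enumerate}
If $E^s_g$ is a trivial bundle, then $W=M\times S^d$ and the section is constant.
\end{thm}

Say that a two-dimensional $E^s_g$ \emph{has a square root} if there are a Hermitian line bundle $\nu$, a unitary automorphism $O$ of $\nu$ covering $g$, and an isomorphism of real bundles $\nu\otimes\nu\cong E^s_g$ under which $O\otimes O$ is homotopic to $Dg$. Homotopies of bundle automorphisms are always through automorphisms covering the same map.

\begin{thm}\label{thm:incoherent}
Suppose that either
\begin{itemize}
\item[(a)] there is a dominated splitting $E^s_g=E^{ss}\oplus_<E^{ws}$ with $\dim E^{ws}=1$, where $E^{ss}$ may be zero, or
\item[(b)] $d=2$ and $E^s_g$ has a square root.
\end{itemize}
Then there are a bundle $W\to M$ with a section and a robustly incoherent partially hyperbolic diffeomorphism $f:W\to W$ satisfying items (1)--(3) above. The fiber is $S^{d-1}\times S^1$ in case (a) with $d\ge2$, and $S^d$ otherwise. If $d=1$ and $E^s_g$ is orientable, then $W=M\times S^1$.
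\end{thm}

In particular, every three-dimensional partially hyperbolic diffeomorphism yields a robustly incoherent one in dimension four. Case (a) also applies if a line field occurs anywhere in a dominated splitting of $E^s_g$, since the weaker terms may be moved into the center. Case (b) includes linear maps of tori with a pair of non-real stable eigenvalues and $d=2$.

\begin{addendum}\label{add:product}
Suppose $E^s_g$ has a trivialization in which $Dg$ is homotopic to $g\times\id$. In case (a), suppose also that $g$ preserves an orientation of $E^{ws}$. Then both theorems hold with $W=M\times Q$ and a constant section, for any closed connected $d$-manifold $Q$.
\end{addendum}

With $Q=\bbT^d$, this contains the two theorems of \cite{Ham23} quoted above. In all of these statements $E^c_g$ may be zero, $f$ is as smooth as $g$, and
\[
\dim E^s_f=\dim E^s_g,\qquad \dim E^c_f=\dim E^{cs}_g,\qquad \dim E^u_f=\dim E^u_g.
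\]

The construction in \cite{Ham23} switches one direction at a time, and controls each shear by keeping it on the positive side of a line field. We switch a whole bundle at once. In place of positivity, we use a fiberwise conjugacy $u$ from a strong normal contraction to $Dg|_{E^s_g}$, and we read off the shear from $u$. A rescaling then reduces partial hyperbolicity to a computation with a triangular cocycle. Incoherence arises when $u$ is replaced by a two-to-one map: either a fold or a branched cover.

\medskip

A system is \emph{absolutely} partially hyperbolic if, in addition, there are constants $\eta<1<\mu$ with $\|Df^kv^s\|<\eta<\|Df^kv^c\|<\mu<\|Df^kv^u\|$ at all points. The next result was proved in \cite[Theorem 1.2]{Ham23}, without the robustness, for flows whose strong stable bundle is one-dimensional and oriented.

\begin{thm}\label{thm:flow}
If $g$ is the time-one map of any Anosov flow, then $f$ in Theorem \ref{thm:any} can be taken absolutely partially hyperbolic. If $d=1$, or if $d=2$ and $w_1(E^s_g)=w_2(E^s_g)=0$, then the same is true of the robustly incoherent $f$ in Theorem \ref{thm:incoherent}.
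\end{thm}

The condition for $d=2$ holds for the geodesic flow of every closed orientable hyperbolic 3-manifold, since there $E^s_g\oplus\bbR$ is the pullback of a trivial tangent bundle.

One might expect item (3) of Theorem \ref{thm:any} to follow from item (1). In dimension three, an invariant center-unstable foliation has no compact leaves \cite{RHRHUb}, and the survey \cite{CRHRHU} asks whether this is so in every dimension. It is so when the center foliation is uniformly compact \cite{BB}, and there are partial results on tori with one-dimensional center \cite{UY}. In general the answer is no.

\begin{thm}\label{thm:leaf}
In every dimension $n\ge7$, there is a smooth, absolutely partially hyperbolic, dynamically coherent diffeomorphism whose invariant center-unstable foliation has a compact leaf.
\end{thm}

In related work, \cite{Ham18} realizes weakly partially hyperbolic maps of $\bbT^2$ on cu-tori, and switches several directions at once when the switched dynamics is a product of linear Anosov maps of $\bbT^2$. Robustly incoherent examples of a different nature are built in \cite{BGHP}. We take from \cite{RHRHUa} the idea of describing the center bundle by a twisted cohomological equation, and from \cite{Ham23} both the ``falling curves'' of Section \ref{sec:incoherent} and the time change of Section \ref{sec:flows}.

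We do not prove incoherence for every $g$, and the remark in Section \ref{sec:apply} shows that the switch behind Theorem \ref{thm:any} can leave a system coherent. The following remains open.

\begin{question}
Is every partially hyperbolic diffeomorphism the dynamics on a cu-submanifold of a dynamically incoherent system? Can the ambient manifold always be a product?
\end{question}

Section \ref{sec:construction} gives the general switching construction and Section \ref{sec:incoherent} studies its center-unstable bundle. Section \ref{sec:apply} deduces Theorems \ref{thm:any} and \ref{thm:incoherent} and the addendum. Sections \ref{sec:flows} and \ref{sec:leaf} prove Theorems \ref{thm:flow} and \ref{thm:leaf}.

\section{Construction}\label{sec:construction}

A \emph{cocycle} is a continuous automorphism of a vector bundle covering a homeomorphism $F$ of a compact metric space. The definitions of partial hyperbolicity apply to cocycles verbatim. Write $m(A)=\|A^{-1}\|^{-1}$. We use two standard consequences of the cone criterion and the stable manifold theorem \cite{HPS,CP}.

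\begin{itemize}
\item[(S1)] Partial hyperbolicity persists under $C^0$ perturbation of a cocycle and its base map, and the bundles vary continuously.
\item[(S2)] Suppose $N$ is compact, $F(N)\subset\operatorname{int}N$, and over $\bigcap_{n\ge0}F^n(N)$ there is a dominated splitting $G\oplus_<G'$ with $G$ uniformly contracted. Then $G$ has a unique continuous invariant extension to $N$. The extension is uniformly contracted and varies continuously under perturbation. For the derivative of a diffeomorphism, it is tangent to $C^1$ discs which vary continuously, and every curve tangent to $G$ lies locally in such a disc.
\end{itemize}

\begin{lemma}\label{lemma:flag}
Let $\cE^u\subset\cE^{cu}\subset\cE$ be continuous invariant bundles for a cocycle on $\cE$. Suppose that over a compact invariant set containing the non-wandering set of the base, the cocycle is (absolutely) partially hyperbolic with unstable bundle $\cE^u$ and center-unstable bundle $\cE^{cu}$. Then the same holds over the whole base.
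\end{lemma}

\begin{proof}
If a superadditive sequence of continuous functions has a term which is positive on the non-wandering set, then all its late terms are positive everywhere \cite[\S2]{Ham18}. Hence the required inequalities between norms and conorms on $\cE^u$, $\cE^{cu}$, $\cE^{cu}/\cE^u$, and $\cE/\cE^{cu}$ hold everywhere. Using any continuous complement to $\cE^{cu}$, write the cocycle as
$\left(\begin{smallmatrix}A&B\\0&C\end{smallmatrix}\right)$.
The series $-\sum_{n\ge0}A^{-n-1}BC^n$, evaluated along forward orbits, converges uniformly by domination. Its graph is an invariant complement $\cE^s$. The same argument for $\cE^u\subset\cE^{cu}$ gives $\cE^c$.
\end{proof}

Now fix $g$, a metric with $\|Dg|_{E^s_g}\|<1$, and a constant $\lam>0$ with $\lam<m(Dg)$ at every point. The next lemma is a fibered form of the classical conjugacy between linear contractions.

\begin{lemma}\label{lemma:conj}
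Let $E\to M$ be a Euclidean vector bundle, and let $A$ and $O$ be homotopic automorphisms covering $g$, with $\|A\|<1$ and $O$ isometric. There is a continuous fiber-preserving map $u_0:E\setminus0\to E\setminus0$ with
\[
u_0(\lam Oz)=A\,u_0(z),
\]
whose derivative along the fibers is continuous and invertible. If $E$ has rank one, then $u_0(z)$ is a positive multiple of $z$ and its norm has positive derivative with respect to $|z|$.
\end{lemma}

\begin{proof}
Take the polar decomposition $AO^{-1}=PR$, with $P$ positive definite and $R$ orthogonal. Then $\|P\|<1$, so $e^\kappa\|P\|\le1$ for some $\kappa>0$. There is a path $R_t$ of orthogonal automorphisms from $R_0=\id$ to $R_1=R$, which we take smooth in $t$. Let $\beta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. For unit $\omega$ and $-\frac13<t<\frac43$, set
\[
u_0(\lam^t\omega)=P_tR_{\beta(t)}\omega,
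\qquad\text{where}\quad P_t=e^{-\kappa t}(e^\kappa P)^{\beta(t)}.
\]
For $|t|<\frac13$, we have $u_0(\lam^{t+1}O\omega)=e^{-\kappa t}A\omega=Au_0(\lam^t\omega)$. Thus the functional equation extends $u_0$ to all of $E\setminus0$.

Let $\omega'=R_{\beta(t)}\omega$. The map $P_t^{-1}Du_0$ takes the directions tangent to the sphere isomorphically onto $\omega'^\perp$. The inner product of $P_t^{-1}\partial_tu_0$ with $\omega'$ is
\[
-\kappa+\beta'(t)\,\langle\log(e^\kappa P)\,\omega',\omega'\rangle\le-\kappa,
\]
as the derivative of $R_{\beta(t)}$ contributes a skew-symmetric term. So $Du_0$ is invertible. In rank one, $R_t=\id$ and the last claim follows.
\end{proof}

Let $\pi:W\to M$ be a smooth bundle with closed fibers and vertical bundle $V=\ker D\pi$. Let $F_0:W\to W$ be a diffeomorphism which covers $g$ and is an isometry between fibers. A \emph{site} consists of the following data.
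\begin{enumerate}
\item An invariant smooth subbundle $S\subset W$ with closed fibers, and a neighbourhood of $S$ identified over $M$ with $S\times_M\{z\in\nu:|z|<4\}$. Here $\nu\to M$ is a smooth Euclidean bundle, and we require $F_0(s,z)=(F_0s,Oz)$ for an isometric automorphism $O$ of $\nu$. In this neighbourhood $V=V_S\oplus\nu$, where $V_S$ is the vertical bundle of $S$.
\item A dominated splitting $E^s_g=E^{ss}\oplus_<E^{ws}$ with $\dim E^{ws}=\operatorname{rank}\nu$.
\item A continuous map $u(s,z)\in E^{ws}(\pi s)$, defined for $z\ne0$, with
\[
u(F_0s,\lam Oz)=Dg\,u(s,z).
\]
Its derivative $Du$ along the fibers of $\pi$ must be continuous, zero on $V_S$, and invertible on $\nu$.
\end{enumerate}
We use three kinds of site. In each, $u_0$ comes from Lemma \ref{lemma:conj} with $A=Dg|_{E^{ws}}$. Every bundle isomorphism is homotopic to an isometry, so we take all identifications to be isometric.
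\begin{itemize}
\item \textbf{Point site.} Here $S=M$ is a section, $\nu\cong E^{ws}=E^s_g$, and $O$ is homotopic to $Dg$. Put $u=u_0$.
\item \textbf{Fold site.} Here $\nu=M\times\bbR$, $O=g\times\id$, and there is a continuous unit vector $X(s)\in E^{ws}(\pi s)$ such that $Dg\,X(s)$ is a positive multiple of $X(F_0s)$. Apply the lemma to the isometry $A/\|A\|$ and put $u(s,z)=u_0(|z|X(s))$.
\item \textbf{Branch site.} Here $S=M$ is a section and $(\nu,O)$ is a square root of $E^{ws}=E^s_g$. Apply the lemma to $O\otimes O$ and put $u(z)=u_0(z\otimes z/|z|)$.
\end{itemize}

Fix finitely many sites with disjoint neighbourhoods. In this section, $S$ denotes their union and $U_r$ denotes the union of the sets $\{|z|<r\}$. Choose a smooth diffeomorphism $h$ of $[0,4)$ such that $h(r)=\lam r$ for $r\le2$, $h(r)<r$ for $0<r<3$, and $h(r)=r$ for $r\ge3$. Define $F=F_0$ outside $U_4$ and
\[
F(s,z)=\big(F_0s,\ h(|z|)\,Oz/|z|\big)
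\]
inside. The non-wandering set of $F$ lies in $\Lambda=S\cup(W\setminus U_3)$.

Let $\chi$ be smooth, equal to $1$ on $[0,\frac32]$ and to $0$ on $[2,4)$. Extend $\bar u=\chi(|z|)u$ by zero to $W\setminus S$ and define
\begin{equation}\label{eq:v}
v=\bar u-Dg\circ\bar u\circ F^{-1}.
\end{equation}
By the equation for $u$, the support of $v$ lies in $\{\frac32\lam\le|z|\le2\}$, so $v$ extends by zero over $S$. The \emph{model} is the cocycle over $F$ on $\pi^*TM\oplus V$ given by
\[
\cL(a,y)=\big(Dg\,a+Dv(DF\,y),\ DF\,y\big).
\]
Only derivatives along the fibers appear in this formula.

\begin{lemma}\label{lemma:model}
The model is partially hyperbolic. Its unstable bundle is $\cE^u=E^u_g\oplus0$ and its center-unstable bundle is
\[
\cE^{cu}=
\begin{cases}
\{(a+D\bar u\,y,\ y):a\in E^{cu}_g,\ y\in V\}&\text{over }W\setminus S,\\
(E^{ws}\oplus E^{cu}_g)\oplus V_S&\text{over }S.
\end{cases}
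\]
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:v} gives $Dv\,DF=D\bar u\,DF-Dg\,D\bar u$, which shows that $\cE^{cu}$ is invariant. Near $S$, it is the sum of $E^{cu}_g$, $V_S$, and the graph of $(Du|_\nu)^{-1}:E^{ws}\to\nu$. The equation for $u$ gives
\[
(Du|_\nu)^{-1}(F^nw)=\lam^nO^n\,(Du|_\nu)^{-1}(w)\,Dg^{-n}.
\]
Since $\lam<m(Dg)$, this tends to zero uniformly for $w$ in $\{\lam\le|z|\le1\}$. Hence $\cE^{cu}$ is continuous.

Over $\Lambda$, we have $\cL=Dg\oplus DF|_V$. Over $W\setminus U_3$, the second summand is an isometry, so
$E^s_g\oplus(E^c_g\oplus V)\oplus E^u_g$
is a partially hyperbolic splitting. Over $S$, it is an isometry on $V_S$ and contracts $\nu$ by $\lam$, so
$(E^{ss}\oplus\nu)\oplus(E^{ws}\oplus E^c_g\oplus V_S)\oplus E^u_g$
is one as well. Apply Lemma \ref{lemma:flag}.
\end{proof}

To turn the model into a diffeomorphism, approximate $v$, together with its derivative along the fibers, by a smooth section $\tilde v$ of $\pi^*TM$ supported in $\{\lam<|z|<\frac52\}$. Use a smooth connection to identify $TW$ with $\pi^*TM\oplus V$. Then $(\tilde v,0)$ is a vector field on $W$. Let $\sigma_t$ be its flow, and for small $\ep>0$ define
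\[
f=\sigma_\ep\circ F
\qquad\text{and}\qquad
J(a,y)=(\ep a,y).
\]
Note that $f=F$ on $\{|z|\le1\}$, and that $f$ strictly decreases $|z|$ on $U_3\setminus S$ when $\ep$ is small.

\begin{prop}\label{prop:realize}
Choose $\tilde v$ close to $v$, then $\ep$ small, and then a small $C^1$ neighbourhood of $f$. For all $f'$ in this neighbourhood, $f'$ is as $C^1$ close to $F$ as we wish and $J^{-1}Df'J$ is as $C^0$ close to $\cL$ as we wish. In particular, $f'$ is partially hyperbolic with $\dim E^s=d$ and $\dim E^u=\dim E^u_g$.
\end{prop}

\begin{proof}
Since $F$ covers $g$, we have $DF(a,y)=(Dg\,a,\ Ba+DF\,y)$ for a bounded $B$. In local trivializations, $\pi\sigma_\ep=\pi+\ep\tilde v+O(\ep^2)$ in the $C^1$ sense. Therefore
\[
J^{-1}DF\,J=\begin{pmatrix}Dg&0\\ \ep B&DF|_V\end{pmatrix}
\quad\text{and}\quad
J^{-1}D\sigma_\ep J=\begin{pmatrix}I&D\tilde v\\0&I\end{pmatrix}+O(\ep).
\]
As $\ep\to0$, their product tends to the model with $\tilde v$ in place of $v$. Once $\ep$ is fixed, so is $J$, and the estimate passes to nearby $f'$. The last claim follows from (S1).
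\end{proof}

At a point site or a branch site, $f(x,z)=(gx,\lam Oz)$ near $M$. Thus $f|_M=g$ and $\nu\oplus_<TM$ is a dominated splitting over $M$. Dominated splittings of given dimensions are unique, so $M$ is a cu-submanifold.

\section{Dynamical incoherence}\label{sec:incoherent}

Fix one site $S$ and put
\[
N=\{|z|\le1\}\qquad\text{and}\qquad K=\{\lam/2\le|z|\le1\}.
\]
Throughout, $f'$ is as in Proposition \ref{prop:realize}, and $E^s$ and $E^{cu}$ are its bundles.

\begin{lemma}\label{lemma:local}
If the choices in Proposition \ref{prop:realize} are fine enough, then the following hold.
\begin{enumerate}
\item We have $\{|z|\le\lam/2\}\subset f'(N)\subset\operatorname{int}N$. The set $S'=\bigcap_{n\ge0}f'^n(N)$ is a $C^1$ graph over $S$, disjoint from $K$.
\item There is a bundle $G\supset E^s$ on $N$, as in (S2), such that $\xi=G\cap E^{cu}$ has dimension $\operatorname{rank}\nu$. At each point of $K$, the form $d|z|$ is non-zero on $\xi$.
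\item At a fold site, $\xi$ has an orientation preserved by $Df'$, and over $K$ the form $d|z|$ is positive on positive vectors of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The submanifold $S$ is normally contracted by $F$, so (1) follows from the persistence of normally hyperbolic submanifolds \cite[Theorem 4.1]{HPS}.

On $N$, the model is $Dg\oplus DF|_V$ and preserves $\cG=E^s_g\oplus\nu$. Over $S$, there is a dominated splitting
\[
(E^{ss}\oplus\nu)\oplus_<E^{ws}\oplus_<(E^{cu}_g\oplus V_S),
\]
whose first two terms make up $\cG$ and are contracted. So (S2) gives $G\supset E^s$, with $J^{-1}G$ close to $\cG$. The bundles $\cG$ and $\cE^{cu}$ are transverse. Their intersection is $E^{ws}$ over $S$ and
\begin{equation}\label{eq:xi}
\{(Du\,y,\ y):y\in\nu\}
\end{equation}
over $N\setminus S$, and $J^{-1}\xi$ is close to this intersection. Also, $d|z|\circ J$ tends on $K$ to the form $(a,y)\mapsto d|z|(y)$ as $\ep\to0$. This proves (2).

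At a fold site, orient $\cG\cap\cE^{cu}$ by projecting it to $E^{ws}$ and using $X$. The model preserves this orientation. On both sides of $S$, the map $u$ is a multiple of $X$ by a function with positive derivative in $|z|$. So (3) holds in the model, and it is an open condition.
\end{proof}

\begin{lemma}\label{lemma:fall}
There are $C>0$ and $\theta<1$ with the following property. If $\cF$ is a foliation tangent to $E^{cu}$, then every point of $f'^n(N)\setminus S'$ is joined to $S'$ by a path in its leaf, tangent to $\xi$, of length at most $C\theta^n$. At a fold site, the path is negatively oriented.
\end{lemma}

\begin{proof}
On $K$, let $Y$ be the shortest vector in $\xi$ with $d|z|(Y)=-1$. This is a continuous vector field. Given $w\in N\setminus S'$, let $j$ be the largest integer with $w\in f'^j(N)$. Then $f'^{-j}(w)\in K$. The foliation $f'^{-j}\cF$ is also tangent to $E^{cu}$. By Peano's theorem, we may follow $Y$ inside one of its leaves from $f'^{-j}(w)$ until $|z|=\lam/2$. This path has uniformly bounded length and ends in $f'(N)\setminus S'$.

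Since $G$ is uniformly contracted, the image of the path under $f'^j$ has length $O(\theta^j)$ for some $\theta<1$. It lies in a leaf of $\cF$ and joins $w$ to $f'^{j+1}(N)\setminus S'$. Repeat from the new endpoint. The lengths are summable, so the concatenation converges within the leaf to a point of $S'$.
\end{proof}

In particular, $S'$ is not a leaf of any foliation tangent to $E^{cu}$.

\begin{prop}\label{prop:fold}
If there is a fold site, then $f$ is robustly incoherent.
\end{prop}

\begin{proof}
Suppose $\cF$ is tangent to $E^{cu}$ for some $f'$. Let $N^+$ and $N^-$ be the two sides of $S'$ in $N=S\times[-1,1]$. Call a curve \emph{rising} if its velocity is the positive unit vector in $\xi$.

A rising curve which starts off $S'$ never reaches $S'$. Indeed, positive vectors point strictly out of $N$ along $\partial N$. By invariance, they point strictly out of each $f'^n(N)$ along its boundary, and so the curve cannot enter any of these sets.

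Next, two short rising curves in the same plaque with the same initial point coincide. By (S2), both lie in the disc tangent to $G$ through that point, and this disc meets the plaque transversely in a $C^1$ arc.

Reversing a path from Lemma \ref{lemma:fall} gives a rising curve $\gamma:[0,\ell]\to N$ in a leaf, with $\gamma(0)\in S'$ and $\gamma(\ell)\in N^+$. We may take $\ell$ so small that the $2\ell$-ball about $\gamma(0)$ lies in $N$ and in one foliation chart. Choose points of $N^-$ converging to $\gamma(0)$. By Peano's theorem, each is the start of a rising curve of length $\ell$ in its own plaque, and these curves stay in $N^-$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a rising curve in $N^-\cup S'$. The limit starts at $\gamma(0)$ and lies in the plaque of that point, so it equals $\gamma$. This contradicts $\gamma(\ell)\in N^+$.
\end{proof}

\begin{prop}\label{prop:branch}
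If there is a branch site, then $f$ is robustly incoherent.
\end{prop}

\begin{proof}
We claim that every foliation tangent to $E^{cu}$ has a path in a leaf with the following properties: it lies in $N$, it is tangent to $\xi$, and it joins two distinct points of one stable disc. Moreover, both the path and the disc have size bounded independently of the foliation.

First take $f'=f$. On $N$, the discs tangent to $E^s$ are the fibers of $\pi$. For a fixed $x\in M$, the set $\Pi=N\cap\pi^{-1}(W^s_{g,\mathrm{loc}}(x))$ is tangent to $G$. Give it $C^1$ coordinates $(p,z)\in E^s_g(x)\times\nu_x$, using a chart of $W^s_{g,\mathrm{loc}}(x)$ tangent to the identity at $x$ and an isometric trivialization of $\nu$. Let $u_x=u|_{\nu_x}$. Choose a closed annular sector $\Omega\subset\{\lam/2<|z|<1\}$ containing two points $\pm z_0$ in its interior. By \eqref{eq:xi}, for $z\in\Omega$ and $|p|=O(\ep)$, the plane field $\xi$ is given by
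\begin{equation}\label{eq:slope}
dp=\ep\,\big(Du_x(z)+o(1)\big)\,dz.
\end{equation}
Here $o(1)$ is an error which the choices in Proposition \ref{prop:realize} make as small as we wish.

The leaf through $(0,z_0)$ meets $\Pi$ transversely in a surface tangent to $\xi$. Since $\Omega$ is simply connected, lifting paths by \eqref{eq:slope} shows that this surface contains a graph $p=\ep\,q(z)$ over $\Omega$, with
\[
q=u_x-u_x(z_0)+o(1).
\]
The map $u_x$ is an even local diffeomorphism, so $u_x-u_x(z_0)$ has a non-degenerate zero at $-z_0$. By degree, $q(z_1)=0$ for some $z_1$ near $-z_0$. A path in the graph from $(0,z_0)$ to $(0,z_1)$ proves the claim for $f$.

Now fix $\ep$ and perturb $f$. By (S2), $\Pi$ and the stable disc $\{p=0\}$ inside it move slightly in the $C^1$ topology. Choose nearby coordinates on the new $\Pi$ in which the new stable disc is again $\{p=0\}$. Then \eqref{eq:slope} still holds, and so the claim holds for $f'$.

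Finally, suppose $\cF$ is tangent to $E^{cu}$. Apply the claim to $f'^{-n}\cF$ and map forward by $f'^n$. We obtain two distinct points joined both by a stable path and by a path in a leaf of $\cF$, with lengths tending to zero as $n\to\infty$. This is impossible, since by uniform transversality a small stable disc meets a small plaque at most once.
\end{proof}

\section{Applying the switches}\label{sec:apply}

It remains to supply the sites. Write $S(\cdot)$ for the unit sphere bundle.

\begin{proof}[Proof of Theorem \ref{thm:any}]
Let $\nu$ be a smooth Euclidean bundle isomorphic to $E^s_g$. Approximate the orthogonal part of $Dg|_{E^s_g}$ by an isometric automorphism $O$ of $\nu$ which is as smooth as $g$. Then $O$ is homotopic to $Dg$. Put $W=S(\nu\oplus\bbR)$ and $F_0=O\oplus\id$. The section $(0,1)$ is a point site, with coordinate $z$ a constant multiple of the projection to $\nu$. Items (1) and (2) were shown after Proposition \ref{prop:realize}, and item (3) follows from Lemma \ref{lemma:fall}. If $E^s_g$ is trivial, then so is $\nu$.
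\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:incoherent}]
In case (a), choose $(\nu_1,O_1)$ and $(\nu_2,O_2)$ as above for $E^{ss}$ and $E^{ws}$. Put
\[
W=S(\nu_1\oplus\bbR)\times_MS(\nu_2\oplus\bbR),
\]
omitting the first factor if $E^{ss}=0$, and let $F_0$ act by $O_1$ and $O_2$. The section $((0,1),(0,1))$ is a point site with $\nu=\nu_1\oplus\nu_2$, and it gives items (1)--(3).

The hypersurface $S(\nu_1\oplus\bbR)\times_MS(\nu_2)$ is disjoint from this section. It is a fold site: $z$ is a multiple of the last real coordinate, and $X(s)$ is the component of $s$ in $S(\nu_2)$. Thus the hypersurface itself orients $E^{ws}$, and no assumption on $M$ is needed. Take the two neighbourhoods disjoint and apply Proposition \ref{prop:fold}. If $d=1$ and $E^s_g$ is orientable, then $\nu_2$ is trivial and $W=M\times S^1$.

In case (b), smooth the square root $(\nu,O)$ as before and put $W=S(\nu\oplus\bbR)$. The section $(0,1)$ is a branch site. Apply Lemma \ref{lemma:fall} and Proposition \ref{prop:branch}.
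\end{proof}

\begin{proof}[Proof of Addendum \ref{add:product}]
Take $F_0=g\times\id$ on $M\times Q$. A coordinate ball about a point $0\in Q$ makes $M\times\{0\}$ a point site, or a branch site in case (b), with $\nu$ trivial and $O=g\times\id$. In case (a), let $\Sigma$ bound a second, disjoint ball. Then $M\times\Sigma$ is a fold site, with $X$ the positive unit vector in $E^{ws}$.
\end{proof}

\begin{remark}
A point site alone need not give incoherence. Let $g$ be a linear map of a torus with $\det Dg|_{E^s_g}>0$, and use one point site in $M\times Q$. We may take $u$ independent of $x\in M$. Write $F=g\times\bar h$. The derivative of
\[
(x,q)\mapsto\big(gx+v(\bar hq),\ \bar hq\big)
\]
is then exactly the model. The map $u$ extends to a homeomorphism of $\bbR^d$ with a $C^1$ inverse. If $x^s$ denotes the stable component of $x$, then the level sets of $x^s-\bar u(q)$ define an invariant foliation tangent to $E^{cu}$, with leaves crossing $M$. The bundle $E^{cs}=E^{cs}_g\oplus TQ$ is also integrable.

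Folds and branch sites have no evident analogue in rank $k\ge3$, because a covering map of $\bbR^k\setminus0$ by itself is then injective. This is the source of the hypotheses in Theorem \ref{thm:incoherent}.
\end{remark}

\section{Anosov flows}\label{sec:flows}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Let $\phi$ be the flow and $g=\phi_1$. If $d=2$ and $w_1=w_2=0$, then $E^s_g$ has even Euler class and so is isomorphic to $\nu\otimes\nu$ for a Hermitian line bundle $\nu$. In this case use that bundle for the second statement of the theorem. Otherwise take $\nu\cong E^s_g$.

Choose a metric (respectively, unitary) connection on $\nu$, and let $O_t$ be parallel transport along $\phi_t$. The path $t\mapsto D\phi_t\circ O_{1-t}$ is a homotopy from $O_1$ to $Dg$. The same formula with $O_{1-t}\otimes O_{1-t}$ handles the square root. So we may build $f$ as in Section \ref{sec:apply} with $F_0=\Phi_1$, where $\Phi_t=O_t\oplus\id$ on $W=S(\nu\oplus\bbR)$. Every site used has $E^{ss}=0$.

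The flow $\Phi$ preserves $|z|$ and commutes with $F$. Its time-one map is partially hyperbolic, with an unstable bundle $E^u_\Phi$ and with $E^{cu}_\Phi=D\pi^{-1}(E^{cu}_g)$. Both bundles are invariant under $\Phi$ and under $F$. On $W\setminus U_3$ they equal $E^u_f$ and $E^{cu}_f$. Backward $f$-orbits in $W\setminus U_{5/2}$ are $F$-orbits and approach $W\setminus U_3$. As unstable and center-unstable spaces are determined by backward orbits,
\[
E^u_f=E^u_\Phi\quad\text{and}\quad E^{cu}_f=E^{cu}_\Phi
\qquad\text{on }W\setminus U_{5/2}.
\]

Fix $T>1$ so large that $\Phi_T$ contracts its stable bundle at an exponential rate stronger than $\lam$. Let $\tau:W\to\bbR$ be smooth, a function of $|z|$ on $U_4$, equal to $0$ on $U_{5/2}$ and to $T-1$ near $W\setminus U_3$. Define
\[
\Theta(w)=\Phi_{\tau(w)}(w)\qquad\text{and}\qquad f_*=f\circ\Theta.
\]
Since $\tau$ is $\Phi$-invariant, $\Theta$ is a diffeomorphism and $d\tau$ vanishes on $E^u_\Phi$. Further, $D\Theta$ differs from $D\Phi_\tau$ by $d\tau$ times the generator of $\Phi$, which lies in $E^{cu}_\Phi$. Hence $\Theta$ preserves $E^u_f$ and $E^{cu}_f$ everywhere, and so does $f_*$.

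The non-wandering set of $f_*$ lies in $\Lambda$. Over $S$, the stable rate is $\lam$ and the center rates lie between $\min m(Dg)>\lam$ and $1$. Over $W\setminus U_3$, we have $Df_*=D\Phi_T$, so the stable rates are below $\lam$ and the center rates equal $1$. On both sets, the unstable rates are bounded below by a constant greater than $1$. By Lemma \ref{lemma:flag}, $f_*$ is absolutely partially hyperbolic with $E^{cu}_{f_*}=E^{cu}_f$.

Lastly, $f_*=f$ on $\{|z|\le1\}$. Section \ref{sec:incoherent} uses only open conditions on the map and its center-unstable bundle over this set. Its conclusions therefore hold for $f_*$ and its perturbations.
\end{proof}

\section{A compact leaf}\label{sec:leaf}

In Lemma \ref{lemma:fall}, leaves reach the attractor in finite length because the attractor contracts the switched direction. We now make the dynamics in that direction trivial, so that leaves can spiral forever. The foliation comes from Reeb's turbulization, applied to the weak unstable foliation of a geodesic flow.

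\begin{proof}[Proof of Theorem \ref{thm:leaf}]
It suffices to treat $n=7$ and then multiply by the identity on a torus. Let $M$ be the unit tangent bundle of a closed oriented hyperbolic surface. Let $\phi_t$ be the geodesic flow and $r_t$ the rotation of tangent vectors by angle $t$. The weak unstable foliation is smooth and transverse to the orbits of $r$. It is therefore defined by a smooth one-form $\alpha$ which equals $1$ on the generator of $r$.

Let $B:\bbT^3\to\bbT^3$ be given by the companion matrix of $x^3-x-1$. It has one eigenvalue $\mu>1$ and two of modulus $\mu^{-1/2}$. Choose $T$ with $\mu^{1/2}<e^T<\mu$, and put $\lam=e^{-T}$. On the circle $S^1=\bbR/2\mathbb{Z}$, choose:
\begin{enumerate}
\item an odd diffeomorphism $h$ with $h(z)=\lam z$ near $0$, with $0<h(z)<z$ on $(0,1)$, and with $h(1)=h'(1)=1$;
\item an even smooth function $\tau$ equal to $0$ near $0$ and to $T$ near $1$; and
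\item an even smooth function $\theta$ on $S^1\setminus\{0\}$ equal to $2\pi\log|z|/\log\lam$ near $0$ and to $0$ near $1$.
\end{enumerate}
For $z\ne0$, define
\[
f_1(x,z)=\big(r_{-\theta(h(z))}\circ\phi_{\tau(z)}\circ r_{\theta(z)}(x),\ h(z)\big).
\]
Near $z=0$, we have $\theta(h(z))=\theta(z)+2\pi$ and thus $f_1(x,z)=(x,\lam z)$. So $f_1$ extends to a smooth diffeomorphism of $M\times S^1$. Near $z=1$, it is $\phi_T\times h$.

On $\{z\ne0\}$, pull back the weak unstable foliation by the submersion $\Psi(x,z)=r_{\theta(z)}(x)$. We have $\Psi f_1(x,z)=\phi_{\tau(z)}\Psi(x,z)$, and the flow $\phi$ moves points within weak unstable leaves. So the pulled-back foliation is $f_1$-invariant. Its tangent bundle $H$ is the kernel of $r_{\theta(z)}^*\alpha+\theta'(z)\,dz$. Near $z=0$, this is the kernel of
\[
dz+\tfrac{\log\lam}{2\pi}\,z\;r_{\theta(z)}^*\alpha,
\]
so $H$ extends continuously to $M\times\{0\}$ as $TM$.

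The foliation extends as well. In the coordinate $t=\theta(z)$ on either side of $z=0$, it is given by $dt=-r_t^*\alpha$, and $r_t^*\alpha$ is bounded. Over a small ball $D\subset M$, the leaves near $z=0$ are therefore graphs on which $t$ has bounded oscillation. In the coordinate $z$, these graphs converge to $D\times\{0\}$ in the $C^1$ topology, and together with $D\times\{0\}$ they form a foliation chart. Hence $H$ is tangent to an invariant foliation with the compact leaf $M\times\{0\}$.

Now let $f=f_1\times B$. The bundles $E^u_B\subset H\oplus T\bbT^3$ are continuous and invariant, and the non-wandering set lies in $\{z=0\}\cup\{z=1\}$. Over these two sets, the derivative splits with the following rates.
\[
\begin{array}{c|c|c|c}
&\text{stable}&\text{center}&\text{unstable}\\ \hline
z=0&\partial_z:\ e^{-T}&TM\oplus E^s_B:\ 1,\ \mu^{-1/2}&E^u_B:\ \mu\\
z=1&E^s_\phi:\ e^{-T}&E^{cu}_\phi\oplus\bbR\partial_z\oplus E^s_B:\ 1,\ e^T,\ \mu^{-1/2}&E^u_B:\ \mu
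\end{array}
\]
Since $e^{-T}<\mu^{-1/2}$ and $e^T<\mu$, Lemma \ref{lemma:flag} shows that $f$ is absolutely partially hyperbolic with $E^{cu}_f=H\oplus T\bbT^3$. This bundle is tangent to an invariant foliation having $M\times\{0\}\times\bbT^3$ as a leaf. The bundle $T(M\times S^1)\oplus E^s_B$ is a continuous invariant complement to $E^u_f$, so it equals $E^{cs}_f$. It is tangent to an invariant product foliation, and $f$ is dynamically coherent.
\end{proof}

\begin{thebibliography}{CRHRHU18}

\bibitem[BB12]{BB}
D.~Bohnet and C.~Bonatti.
Partially hyperbolic diffeomorphisms with a uniformly compact center foliation: the quotient dynamics.
arXiv:1210.2835.

\bibitem[BGHP20]{BGHP}
C.~Bonatti, A.~Gogolev, A.~Hammerlindl, and R.~Potrie.
Anomalous partially hyperbolic diffeomorphisms III: Abundance and incoherence.
\emph{Geom. Topol.}, 24(4):1751--1790, 2020.

\bibitem[CP15]{CP}
S.~Crovisier and R.~Potrie.
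Introduction to partially hyperbolic dynamics.
Course notes, 2015.

\bibitem[CRHRHU18]{CRHRHU}
P.~D. Carrasco, F.~Rodriguez Hertz, J.~Rodriguez Hertz, and R.~Ures.
Partially hyperbolic dynamics in dimension three.
\emph{Ergodic Theory Dynam. Systems}, 38(8):2801--2837, 2018. arXiv:1501.00932.

\bibitem[Ham18]{Ham18}
A.~Hammerlindl.
Constructing center-stable tori.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35(3):713--728, 2018.

\bibitem[Ham23]{Ham23}
A.~Hammerlindl.
Bundle switching in higher dimensions.
arXiv:2306.14491.

\bibitem[HP18]{HP}
A.~Hammerlindl and R.~Potrie.
Partial hyperbolicity and classification: a survey.
\emph{Ergodic Theory Dynam. Systems}, 38(2):401--443, 2018.

\bibitem[HPS77]{HPS}
M.~Hirsch, C.~Pugh, and M.~Shub.
\emph{Invariant manifolds}.
Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem[RHRHU15]{RHRHUb}
F.~Rodriguez Hertz, J.~Rodriguez Hertz, and R.~Ures.
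Center-unstable foliations do not have compact leaves.
arXiv:1502.00125.

\bibitem[RHRHU16]{RHRHUa}
F.~Rodriguez Hertz, M.~A. Rodriguez Hertz, and R.~Ures.
A non-dynamically coherent example on $\bbT^3$.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 33(4):1023--1032, 2016.

\bibitem[UY26]{UY}
R.~Ures and T.~Yu.
Partially hyperbolic dynamics on $\bbT^4$: existence of compact center-unstable leaves.
arXiv:2603.14753.

\end{thebibliography}

\end{document}
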